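# A short proof of the almost optimal lower bound for approximating Euclidean k-means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karthik and Minzer proved that, under Almost ETH, Euclidean $k$-means has no $(1+\varepsilon)$-approximation running in time $2^{(k/\varepsilon)^{1-\beta}}\mathrm{poly}(n,d)$ for any constant $\beta>0$. We give a short proof of their theorem by an elementary reduction from bounded-degree Max-Cut. The main idea is to add $k$ heavily repeated points. They fix the cluster sizes and make the $k$-means objective an affine function of a cut, up to a small error. One further lemma gives the same bound for Euclidean $k$-median.

## 1. Introduction

For a finite multiset $X\subset\mathbb R^d$, let
$$\mathrm{OPT}^z_k(X)=\min_{y_1,\dots,y_k\in\mathbb R^d}\ \sum_{x\in X}\min_i\|x-y_i\|^z .$$
The case $z=2$ is Euclidean $k$-means, and $z=1$ is Euclidean $k$-median. As in [KM26], input points may be repeated.

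*Almost ETH* [Man26] asserts that, for every constant $\alpha\in(0,1)$, no algorithm decides 3-SAT with $s$ variables and $O(s)$ clauses in time $O(2^{s^{1-\alpha}})$.

### Previous results

Feldman, Monemizadeh and Sohler [FMS07] gave a $(1+\varepsilon)$-approximation for $k$-means on $n$ points in time $2^{\tilde O(k/\varepsilon)}+O(ndk)$. Cohen-Addad, Karthik, Saulpic and Schwiegelshohn [CKSS26] derived a nearly matching lower bound from a new hypothesis about vertex cover on expanders.

Karthik and Minzer [KM26] refuted that hypothesis in the required regime and proved the lower bound under Almost ETH instead. Their main theorem (Theorem 5.1 there) excludes time $2^{(k/\varepsilon)^{1-\beta}}\mathrm{poly}(n,d)$ for polynomial-time computable $k=k(n)$ and $\varepsilon=\varepsilon(n)$ such that $k/\varepsilon$ has bounded consecutive ratios and, for a certain constant $L$,
$$k/\varepsilon=o(n/\log^L n),\qquad \omega(\log n)\le 1/\varepsilon\le o(k/\log^{2L}n).\tag{1}$$
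Their Theorem 6.1 is the same statement for $k$-median.

### What is new

We give a much simpler proof of both theorems, in the following form.

**Theorem 1.** *There is an absolute constant $\varepsilon_0>0$ such that the following holds under Almost ETH. Fix $\beta,\gamma\in(0,1)$. Let $k(n)\in\mathbb N$ and $\varepsilon(n)>0$ be computable in time $\mathrm{poly}(n)$, and put $f(n)=k(n)/\varepsilon(n)$. Suppose that for all large $n$,*
$$k(n)\ge3,\qquad \varepsilon(n)\le\varepsilon_0,\qquad (\log n)^{1+\gamma}\le f(n)\le n,\qquad f(n+1)=O(f(n)).$$
*Then neither $k(n)$-means nor $k(n)$-median on $n$ points in $\mathbb R^d$ has a $(1+\varepsilon(n))$-approximation running in time $2^{f(n)^{1-\beta}}\mathrm{poly}(n,d)$.*

Condition (1) implies $k\to\infty$, $\varepsilon\to0$ and $\log^2n\le f\le n$ for large $n$. So Theorem 1 contains both theorems of [KM26] at full strength.

The contribution is the proof. Karthik and Minzer report that their supplementary material, which I have not seen, also removes the requirement $1/\varepsilon\ll k$. I claim no priority for that extension.

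The proof in [KM26] has three parts:

1. Hardness of a hypergraph coverage problem. This uses the small-soundness PCP of [BMV24], a $d$-to-1 transformation, regularization, agreement soundness, Feige's coverage gadget, and a blow-up analyzed by submodular rounding.
2. A quasipolynomial family of vertex colorings, one of which has five pseudorandom properties.
3. A structural analysis showing that every cheap clustering yields a good cover.

None of these is needed here. We start from textbook gap Max-Cut, and any constant gap suffices. We split the vertices into blocks arbitrarily and output a single instance in deterministic polynomial time. The analysis rests on one formula for a single cluster.

### The idea

Solving $k$-means amounts to maximizing $\sum_Q\|\sum_{x\in Q}x\|^2/|Q|$ over partitions into $k$ clusters $Q$. If the points are the signed incidence vectors of a graph, the numerators count cut edges. The obstacle is that the denominators vary.

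We add $k$ *anchors*, each repeated $W$ times, where $W$ is a large constant times the average number of vertices per cluster. In the intended clusterings, all denominators are then close to $W$. In $k$ extra coordinates, we place each vertex at the midpoint of two anchors, so that it has no incentive to join any other anchor. What remains is a Max-Cut problem in which each vertex chooses between two of $k$ colors.

Several ingredients are borrowed. Signed incidence vectors were used for $k$-means in [AKP24], and color coordinates in [CKSS26]. Pinning centers with heavy points is folklore. The gadget in Lemma 4 is standard in list coloring; see, for example, [FFL+11]. For $k$-median we use the private-coordinate idea of [KM26], who credit a similar idea to Shenmaier.

## 2. The source problem and the reduction

Graphs have no loops but may have parallel edges. Let $\tau(G)$ be the minimum number of monochromatic edges in a 2-coloring of $G$. Our only external ingredient is the following standard fact.

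**Fact 2 (gap Max-Cut [Din07, PY91]).** *There are an integer $\Delta\ge1$, a rational $\delta\in(0,1]$, and a polynomial-time reduction with the following property. It maps a 3-CNF formula with $s$ clauses to a graph $G$ with $N\le s(\log s)^{O(1)}$ vertices and maximum degree at most $\Delta$, together with an integer $0\le t\le|E(G)|$, such that:*

- *(yes) if the formula is satisfiable, then $\tau(G)\le t$;*
- *(no) otherwise, $\tau(G)\ge t+\delta N$.*

The appendix recalls how this follows from Dinur's PCP theorem. The constants $\Delta$ and $\delta$ are fixed from now on. We prove the following unconditional statement.

**Theorem 3.** *There is a constant $C$ such that, for each $z\in\{1,2\}$, a deterministic polynomial-time algorithm does the following. Given a gap Max-Cut instance $(G,t)$ on $N$ vertices and an integer $2\le k\le N$, it outputs a multiset $X$ of at most $CN$ integer points and a rational $\Theta>0$ such that*
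$$\text{yes}\ \Rightarrow\ \mathrm{OPT}^z_k(X)\le\Theta,\qquad\qquad \text{no}\ \Rightarrow\ \mathrm{OPT}^z_k(X)>\Big(1+\frac{k}{CN}\Big)\Theta .$$

Sections 3 and 4 prove this for $k$-means. Section 5 deduces Theorem 1, and Section 6 treats $k$-median.

## 3. Spreading Max-Cut over k colors

Let $H=(U,F)$ be a graph in which each vertex $u$ has a list $L(u)\subseteq[k]$ of exactly two colors. A *list coloring* gives each vertex a color from its list. Let $\kappa$ be the maximum number of bichromatic edges in a list coloring, and let $U_c=\{u:c\in L(u)\}$.

**Lemma 4.** *Given $G$ and $2\le k\le N$, one can construct such a pair $(H,L)$ in polynomial time, with $\kappa=|F|-\tau(G)$ and $|F|\ge|E(G)|$. Moreover, $|U|\le(\Delta+1)N$, all degrees are at most $D:=2\Delta$, and $|U_c|\le m:=4(\Delta+1)N/k$ for every color $c$.*

*Proof.* Split $V(G)$ arbitrarily into $\lfloor k/2\rfloor$ blocks of size at most $\lceil N/\lfloor k/2\rfloor\rceil\le4N/k$. Give each block its own two colors. Write $v^0,v^1$ for the colors of the block of $v$, and set $L(v)=\{v^0,v^1\}$. Choosing a color for $v$ is then the same as choosing a bit.

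Keep all edges inside blocks. Replace each edge $uv$ between different blocks by two paths $u\,w_0\,v$ and $u\,w_1\,v$ through new vertices, with lists $L(w_i)=\{u^i,v^i\}$.

If $u$ and $v$ have different bits, each $w_i$ can take a color used by neither of them. If both have bit $i$, then $w_i$ lies on exactly one monochromatic edge and $w_{1-i}$ lies on none. So the minimum number of monochromatic edges is $\tau(G)$.

The bounds on $|U|$, $|F|$ and the degrees are immediate. A color appears only in the lists of its block's vertices and in one new list per edge leaving that block. This gives $|U_c|\le m$. ∎

For $S\subseteq U$, let $\partial S$ be the set of edges with exactly one end in $S$. For pairwise disjoint sets $S_c\subseteq U_c$, we have
$$\sum_{c=1}^k|\partial S_c|\le2\kappa,\tag{2}$$
with equality for the color classes of an optimal list coloring.

Indeed, if the sets cover $U$, the sum counts each bichromatic edge twice. If some vertex $u$ is uncovered, one of the two sets $S_c$ with $c\in L(u)$ receives at most half of the edges at $u$. Adding $u$ to that set does not decrease the sum, and we repeat until $U$ is covered.

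## 4. The k-means instance

For a multiset $Q$, put
$$\mathrm{gain}(Q)=\frac1{|Q|}\Big\|\sum_{x\in Q}x\Big\|^2,\qquad\mathrm{gain}(\emptyset)=0 .$$
Let $\mathrm{Gain}_k(X)$ be the largest total gain of a partition of $X$ into $k$ possibly empty clusters. The best center for $Q$ is its centroid, which has cost $\sum_{x\in Q}\|x\|^2-\mathrm{gain}(Q)$. Hence
$$\mathrm{OPT}^2_k(X)=\sum_{x\in X}\|x\|^2-\mathrm{Gain}_k(X).\tag{3}$$

**Construction.** Orient the edges of $H$ arbitrarily. Let $\sigma_u\in\mathbb Z^F$ be $+1$ on edges leaving $u$, $-1$ on edges entering $u$, and $0$ elsewhere. Then $\|\sum_{u\in S}\sigma_u\|^2=|\partial S|$ for every $S\subseteq U$.

Let $R$ be a positive integer and put $W=DR^2$. The multiset $X\subset\mathbb Z^F\times\mathbb Z^k$ consists of

- one point $p_u=(R\sigma_u,\ \mathbf 1_{L(u)})$ for each $u\in U$;
- $W$ copies of the anchor $a_c=(0,\ 2e_c)$ for each $c\in[k]$.

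**Lemma 5.** *If $W\ge6m$, then*
$$\Big|\,\mathrm{Gain}_k(X)-4kW-\frac{2\kappa}{D}\,\Big|\le\frac{2m|U|}{W}.$$

*Proof.* Some optimal partition keeps the copies of each anchor together: take optimal centers and assign each point to its nearest center, breaking ties by index. We consider only partitions with this property.

Suppose a nonempty cluster $Q$ consists of the points $p_u$ for $u\in S$ and all copies of $a_c$ for $c\in A$. Put $r=\sum_{u\in S}\mathbf 1_{L(u)}$. The entries of $r$ lie in $[0,m]$ and sum to $2|S|$. Also $|\partial S|\le D|S|$. Thus
$$\|r\|^2\le2m|S|,\qquad R^2|\partial S|\le W|S|.\tag{4}$$
The points of $Q$ sum to $(R\sum_{u\in S}\sigma_u,\ r+2W\mathbf 1_A)$, so
$$\mathrm{gain}(Q)=\frac{R^2|\partial S|+\|r\|^2}{W|A|+|S|}+\frac{4W\sum_{c\in A}r_c+4W^2|A|}{W|A|+|S|}.\tag{5}$$
If $A=\{c\}$ and $b=|S\setminus U_c|$, then $r_c=|S|-b$, and (5) becomes
$$\mathrm{gain}(Q)=4W+\frac{R^2|\partial S|+\|r\|^2-4Wb}{W+|S|}.\tag{6}$$

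*Lower bound.* Take an optimal list coloring and cluster each color class $S$ with its anchor. Then $b=0$ and $|S|\le m$, so (6) gives
$$\mathrm{gain}(Q)-4W\ \ge\ \frac{R^2|\partial S|}{W+m}\ \ge\ \Big(1-\frac mW\Big)\frac{|\partial S|}{D}\ \ge\ \frac{|\partial S|}{D}-\frac{m|S|}{W}.$$
Summing over the $k$ clusters and using equality in (2) proves the lower bound.

*Upper bound.* First consider a cluster with $A=\{c\}$, and put $S_c=S\cap U_c$. Deleting $b$ vertices from $S$ changes $|\partial S|$ by at most $Db$, so $R^2|\partial S|\le R^2|\partial S_c|+Wb$. By (4) and (6),
$$\mathrm{gain}(Q)\le4W+\frac{|\partial S_c|}{D}+\frac{2m|S|}{W}.\tag{7}$$

For the other clusters we use (5). Its first fraction is at most $W+2m$, by (4). Its second fraction is $0$ if $A=\emptyset$, and at most $4m+4W$ otherwise. Since $6m\le W$,
$$\mathrm{gain}(Q)\le2W\ \text{ if }A=\emptyset,\qquad\quad \mathrm{gain}(Q)\le6W\ \text{ if }|A|\ge2 .$$
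There are $k$ anchors and $k$ clusters, counting empty ones. So clusters with $A=\emptyset$ are at least as numerous as clusters with $|A|\ge2$. The clusters with $|A|\ne1$ therefore gain at most $4W$ on average.

Put $S_c=\emptyset$ for every color not treated in (7). The sets $S_c\subseteq U_c$ are disjoint, so by (2) the total gain is at most
$$4kW+\frac1D\sum_c|\partial S_c|+\frac{2m|U|}{W}\ \le\ 4kW+\frac{2\kappa}{D}+\frac{2m|U|}{W}.\qquad∎$$

**Proof of Theorem 3 for $z=2$.** Set
$$R=\Big\lceil\sqrt{4(\Delta+1)m/\delta}\,\Big\rceil,\qquad h=\frac{\delta N}{D},\qquad g=4kW+\frac{2(|F|-t)}{D}-\frac h2 .$$
Then $W\ge6m$, and the error term in Lemma 5 is at most $h/2$. Since $\kappa=|F|-\tau(G)$,
$$\text{yes}\ \Rightarrow\ \mathrm{Gain}_k(X)\ge g,\qquad\qquad\text{no}\ \Rightarrow\ \mathrm{Gain}_k(X)\le g-h.\tag{8}$$
Because $k\le N$, we have $W=O(N/k)$. Consequently,
$$|X|=|U|+kW=O(N),\qquad 0<g=O(N),\qquad\|x\|^2\le2W=O(N/k)\ \text{ for all }x\in X.\tag{9}$$

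Let $\Theta=\sum_{x\in X}\|x\|^2-g$. It is positive because $\sum_x\|x\|^2\ge4kW+2|F|>g$, and it is $O(N^2/k)$ by (9). By (3) and (8), the optimum is at most $\Theta$ in the yes case and at least $\Theta+h$ in the no case. Finally, $h/\Theta=\Omega(k/N)$. ∎

## 5. Proof of Theorem 1 from Theorem 3

Put $\varepsilon_0=1/(8C)$, and suppose that the approximation algorithm exists. Let $(G,t)$ be an instance from Fact 2. We may assume that its number $N$ of vertices is large.

**Parameters.** Find the least $n$ with $f(n)\ge8CN$, and write $k,\varepsilon,f$ for the values at $n$. The hypotheses on $f$ give $f=O(N)$ and $\log n=O(N^{1/(1+\gamma)})$.

Replace $G$ by $\lceil k/N\rceil$ disjoint copies of itself, and multiply $t$ by the same factor. This preserves yes and no instances. Since $k=\varepsilon f\le f/(8C)$, the new number $N'$ of vertices satisfies
$$k\le N'\le N+k\le f/(4C).$$
Apply Theorem 3 with $k-1$ centers. We obtain $X$ and $\Theta$ with $|X|\le f/4<n$ and relative gap greater than $(k-1)/(CN')\ge2\varepsilon$.

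**Padding to $n$ points.** Let $\rho\ge1$ bound the norms of the points of $X$. Form $X'$ by adding $n-|X|$ copies of one integer point at distance at least $4n\rho$ from $X$. Placing a center at this point shows that
$$\mathrm{OPT}^z_k(X')\le\mathrm{OPT}^z_{k-1}(X)\le n\rho^z .$$
A center serving both the new point and a point of $X$ would cost at least $(2n\rho)^z>n\rho^z$. So an optimal solution serves $X$ with at most $k-1$ centers, and $\mathrm{OPT}^z_k(X')=\mathrm{OPT}^z_{k-1}(X)$.

**Conclusion.** Run the algorithm on $X'$. Its solution costs at most $(1+\varepsilon)\Theta$ in the yes case and more than $(1+2\varepsilon)\Theta$ in the no case. This decides the original formula. The dimension is $\mathrm{poly}(N)$, so the total time is
$$\mathrm{poly}(s)+2^{f^{1-\beta}}\mathrm{poly}(n,N)\le\mathrm{poly}(s)+2^{O(N^{1-\beta}+N^{1/(1+\gamma)})}.$$
Since $N\le s(\log s)^{O(1)}$, this contradicts Almost ETH. ∎

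## 6. From k-means to k-median

The next lemma holds for any integer point set. It uses nothing about our construction.

Let $Y$ be a multiset of integer points of norm at most $\rho$, and let $T>3\rho$ be an integer. Give each $x\in Y$, treating copies separately, $T^2-\|x\|^2$ new *private* coordinates. In these, $x$ is $1$ and every other point is $0$. Write $\hat x=(x,v_x)$ for the resulting point, which has norm $T$, and write $\hat Y$ for the resulting multiset.

**Lemma 6.** *With $\theta=1-9\rho^2/T^2$,*
$$T|Y|-\frac{\mathrm{Gain}_k(Y)}{2\theta T}-kT\ \le\ \mathrm{OPT}^1_k(\hat Y)\ \le\ T|Y|-\frac{\mathrm{Gain}_k(Y)}{2T}.$$

*Proof.* For any $y$, we have $\|\hat x-(y,0)\|=\sqrt{T^2+a}$, where $a=\|y\|^2-2\langle x,y\rangle$. Moreover,
$$0\le T+\frac a{2T}-\sqrt{T^2+a}=\frac{(\sqrt{T^2+a}-T)^2}{2T}\le\frac{a^2}{2T^3}.\tag{10}$$

For the upper bound, take a partition of $Y$ of maximum gain. Serve each nonempty cluster $Q$ from $(y,0)$, where $y$ is its centroid. The values $a$ sum to $-\mathrm{gain}(Q)$ over $Q$. By (10), the cluster costs at most $T|Q|-\mathrm{gain}(Q)/(2T)$.

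For the lower bound, consider any nonempty cluster $Q$. Projecting a center onto the convex hull of its cluster increases no distance to a point of the cluster. So we may take its center to be a convex combination $(y,y')=\sum_{x\in Q}\lambda_x\hat x$. Dropping the private coordinates of the other points and using the triangle inequality gives
$$\|\hat x-(y,y')\|\ \ge\ \|(x-y,\ (1-\lambda_x)v_x)\|\ \ge\ \sqrt{T^2+a}-\lambda_xT .$$
Since $\|y\|\le\rho$, we have $|a|\le3\rho\|y\|$. So (10) gives
$$\sqrt{T^2+a}\ \ge\ T+\frac{\theta\|y\|^2-2\langle x,y\rangle}{2T}.$$
Summing over $Q$ and completing the square in $y$, the cluster costs at least
$$T|Q|+\frac{\theta|Q|\,\|y\|^2-2\langle\sum_{x\in Q}x,\,y\rangle}{2T}-T\ \ge\ T|Q|-\frac{\mathrm{gain}(Q)}{2\theta T}-T .$$
Summing over the at most $k$ nonempty clusters finishes the proof. ∎

**Proof of Theorem 3 for $z=1$.** Take $X,R,W,g,h$ from Section 4, and let $Y$ consist of $M$ copies of $X$. Both $\sum\|x\|^2$ and $\mathrm{OPT}^2_k$ scale by $M$, so (3) gives $\mathrm{Gain}_k(Y)=M\,\mathrm{Gain}_k(X)$.

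Apply Lemma 6 with $\rho^2=2W$ and $T=\ell R$, so that $\theta=1-18D/\ell^2$. Recall that $g=O(N)$, $kR^2=O(N)$ and $h=\Omega(N)$. We can therefore choose integer constants, first $\ell$ and then $M$, such that
$$\theta>0,\qquad(1/\theta-1)\,g\le h/3,\qquad 2kT^2/M\le h/3 .$$
Output $\hat Y$, which has $O(N)$ points in dimension $\mathrm{poly}(N)$, and the threshold
$$\Theta=\frac M{2T}\big(2T^2|X|-g\big)>0 .$$
By (8) and Lemma 6, the optimum is at most $\Theta$ in the yes case. In the no case it is at least
$$\frac M{2T}\Big(2T^2|X|-\frac{g-h}{\theta}-\frac{2kT^2}{M}\Big)\ \ge\ \Theta+\frac M{2T}\cdot\frac h3 .$$
The relative gap is at least $h/(6T^2|X|)=\Omega(k/N)$. ∎

## Appendix. The standard derivation of Fact 2

We use two published results.

- **Dinur's PCP theorem** ([Din07], building on [BS08]). For some constant $\eta>0$, a polynomial-time reduction maps 3-CNF formulas with $s$ clauses to 3-CNF formulas with $q\le s(\log s)^{O(1)}$ clauses. Satisfiable formulas map to satisfiable formulas. If the input is unsatisfiable, every assignment violates at least $\eta q$ output clauses.
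- **Explicit expanders** (see [Din07, §2]). On any number of vertices, one can construct in polynomial time a bounded-degree graph in which $|\partial S|\ge2|S|$ for every set $S$ of at most half the vertices. The constant 2 is obtained by repeating edges.

The gadgets below are the classical ones, in the style of [PY91].

Apply Dinur's reduction, and repeat literals so that every clause has exactly three. Replace each clause $a\vee b\vee c$ by the not-all-equal constraints $\mathrm{NAE}(a,b,w)$ and $\mathrm{NAE}(\neg w,c,x_0)$. Here $w$ is a fresh variable and $x_0$ is shared by all clauses. Complementing all variables preserves these constraints, so we may assume that $x_0$ is false. Then some value of $w$ satisfies both constraints exactly when the clause holds. The minimum number $\nu$ of violated constraints is thus $0$ in the yes case and at least $\eta q$ in the no case.

Build $G$ with one triangle for each of the $2q$ constraints, whose corners are its three literal occurrences. Connect the occurrences of each variable by an expander. Subdivide once each expander edge that joins two equal literals. The graph has bounded degree and $N=\Theta(q)$ vertices.

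In a 2-coloring of $G$, each occurrence votes for a value of its variable. Color the subdivision vertices optimally. An expander edge then contributes one monochromatic edge if the votes at its ends differ, and none otherwise.

Suppose $j$ occurrences of a variable cast the minority vote. Flipping them removes at least $2j$ monochromatic edges from the expander and creates at most $2j$ in the triangles. Hence some optimal coloring comes from an assignment.

Under an assignment, a triangle has one monochromatic edge if its constraint holds and three otherwise. So $\tau(G)=2q+2\nu$, and Fact 2 follows with $t=2q$. ∎
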